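\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\fS}{{\mathfrak{S}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
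\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title[K3 surfaces with a reducible hyperplane section]{Unirational moduli spaces of K3 surfaces with a reducible hyperplane section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of $L$-polarized K3 surfaces is unirational whenever $L$ is spanned by the components of a hyperplane section of degree $20$ whose class lies in no rank two sublattice of discriminant at most $25$. The rank of $L$ is arbitrary, and so are the singularities and multiplicities of the curve. For a union of smooth rational curves, the moduli space is birational to a finite quotient of a product of spaces $M_{0,n}$. In particular it is rational for $L=U\oplus\langle -2k\rangle$ with $k=85,109,121$. In the other degrees up to $22$ we obtain a criterion for uniruledness, which fails in degree $24$. The main step uses a Borcherds product to find the exact locus on which Mukai's map in genus $11$ is an open immersion.
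\end{abstract}

\maketitle

\section{Introduction}

The moduli space of polarized K3 surfaces of genus $g$ is unirational for $g\le 12$, by classical constructions and the work of Mukai (see \cite{Muk88,Muk96}). Several larger genera have since been added, most recently in \cite{FV21,Meng}. For K3 surfaces polarized by a lattice $L$ of higher rank, the known unirationality results concern particular families of lattices. Examples are the $2$-elementary lattices \cite{Ma15}, the lattices arising from representations of algebraic groups \cite{BHK}, and those of \cite{HK,HS}. Fortuna, Hoff and Mezzedimi \cite{FHM} ask the question for general $L$ and study the spaces $\cM_{2k}$ attached to $L=U\oplus\langle -2k\rangle$. By a computer search for projective models, they prove unirationality for many $k\le 97$. In the opposite direction, $\cM_{2k}$ has non-negative Kodaira dimension for $k\ge 176$ by \cite{FM}.

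In this article we give a criterion for unirationality which depends only on the lattice and puts no restriction on its rank. We work over $\CC$. Let $L$ be an even hyperbolic lattice, primitively embedded in the K3 lattice, and let $\cM_L$ be the moduli space of $L$-polarized K3 surfaces. We call a class $H\in L$ of positive square \emph{spanning} if
\begin{equation}\label{eq:split}
H=\Gamma_1+\dots+\Gamma_r,\qquad \Gamma_i^2\ge -2,\quad \Gamma_i\cdot H>0,
\end{equation}
for classes $\Gamma_i\in L$, not necessarily distinct, which span $L\otimes\QQ$. When $H^2=20$, we put
$$\Delta(x)=(x\cdot H)^2-20\,x^2 .$$
This is a positive definite quadratic form on $L/\ZZ H$, and it takes the value $40$ exactly when $H$ is orthogonal to a $(-2)$-vector. We call $H$ \emph{non-special} if $\Delta(x)>25$ for all $x\in L\setminus\ZZ H$.

\begin{theorem}\label{thm:main}
Assume that $L$ contains a non-special spanning class $H$ of square $20$ which is orthogonal to no $(-2)$-vector. Then $\cM_L$ is unirational.
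\end{theorem}

A second problem raised in \cite{FHM} is to relate these spaces to other geometric objects, as was done for $\cM_{56}$ in \cite{BH}. Our proof identifies many of them with boundary strata of $\overline{M}_{11}$, with labelled components.

\begin{theorem}\label{thm:strata}
In Theorem \ref{thm:main}, assume that on the very general $L$-polarized K3 surface with $H$ ample, the $\Gamma_i$ are the classes of distinct smooth irreducible curves, of genus $g_i$. Put $m_{ij}=\Gamma_i\cdot\Gamma_j$ and $n_i=\sum_{j\ne i}m_{ij}$. Then $r=\rk L$, and the moduli space $\cP_L$ of $L$-polarized K3 surfaces together with a smooth curve in each class $\Gamma_i$ is birational to
\begin{equation}\label{eq:stratum}
\Big(\prod_{i}M_{g_i,n_i}\Big)\Big/\prod_{i<j}\fS_{m_{ij}} .
\end{equation}
If all $g_i=0$, this is a birational model of $\cM_L$. If moreover $m_{ij}\le1$ for all $i\neq j$, then $\cM_L$ is rational.
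\end{theorem}

\begin{corollary}\label{cor:elliptic}
The moduli space $\cM_{2k}$ is rational for $k=85,109,121$.
\end{corollary}

None of these three values appears in \cite{FHM}. Other examples of rational moduli spaces come from a lattice of rank $7$ and discriminant $1104$, and from one of rank $10$ and discriminant $972$. In the remaining degrees of Mukai's range we prove a weaker conclusion, under a weaker genericity assumption.

\begin{theorem}\label{thm:uniruled}
Assume that $\rk L\le19$ and that $L^\vee/L$ is not killed by $2$. Let $H\in L$ be a primitive spanning class with $4\le H^2\le 22$ and $H^2\ne20$, such that no $x\in L$ has $(x^2,x\cdot H)\in\{(-2,0),(0,1),(0,2)\}$. Then $\cM_L$ is uniruled. The same statement is false for $H^2=24$.
\end{theorem}

A different criterion for uniruledness, in terms of the size of the discriminant, is given in \cite{Bar25}.

The starting point for Theorems \ref{thm:main} and \ref{thm:strata} is Mukai's theorem \cite{Muk96} that a general curve of genus $11$ lies on a unique K3 surface. It was extended to irreducible nodal curves by Farkas and Verra \cite{FV18} and by Barros \cite{Bar18}, and Hassett and Tschinkel \cite{HT} specialized Mukai's construction to a particular stable curve. We show that the map $(X,C)\mapsto C$ is an open immersion on the whole locus where the polarization is non-special, however singular $C$ may be. For this we transport to $M_{11,9}$ a canonical form on the moduli space of $9$-pointed K3 surfaces, which Ma \cite{Ma19} obtained from a Borcherds product. The map can ramify only where this form vanishes. Along the way we determine when $H^1(X,\Omega^1_X(H))$ vanishes in degree $20$. Totaro \cite{Tot}, building on \cite{CDS}, proved this vanishing in Picard rank one and related its failure in higher rank to singular Fano threefolds. Once the surface is determined by the curve, it remains to parametrize abstract curves with rational components, and this is elementary.

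Some questions remain open. Our criteria do not settle the Kodaira dimension of all the spaces $\cM_{2k}$, and we do not know whether the spaces in Theorem \ref{thm:uniruled} are always unirational. It would also be interesting to list the trivalent graphs on $20$ vertices to which Theorem \ref{thm:strata} applies. The examples checked here have rank at most $10$.

Section \ref{sec:strategy} contains the proofs of Theorems \ref{thm:main} and \ref{thm:strata}. In Section \ref{sec:examples} we verify their hypotheses for explicit lattices and deduce Corollary \ref{cor:elliptic}. Theorem \ref{thm:uniruled} is proved in Section \ref{sec:other}. No computer calculation is needed.

\section{General strategy}\label{sec:strategy}

We follow \cite{Dol} for lattice polarizations. Let $T$ be the orthogonal complement of $L$ in the K3 lattice $\Lambda_{K3}$, and let $\Omega_T$ be a connected component of its period domain. Then $\cM_L=\widetilde{\mathrm O}^+(T)\backslash\Omega_T$ is an irreducible quasi-projective variety of dimension $20-\rk L$. Its very general point is a K3 surface $X$ with $\NS(X)=L$. If $H\in L$ has positive square and is orthogonal to no $(-2)$-vector, we change the marking by a sign and by reflections so that $H$ is ample on $X$. By Riemann--Roch, $H$ is then spanning if and only if the components of some divisor in $|H|$ span $L\otimes\QQ$.

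We shall repeatedly use the following observation. Consider a family of polarized K3 surfaces over a smooth connected variety $B$, together with families of curves whose classes span $L\otimes\QQ$ in one $L$-polarized fibre. Then $L$ is monodromy invariant and algebraic in every fibre, so there is a period morphism $B\to\cM_L$.

\subsection{The construction}

Let $L$ and $H$ be as in Theorem \ref{thm:main}. We parametrize $\cM_L$ in three steps.
\begin{itemize}
\item[Step 1:] We find a divisor $C\in|H|$ whose components are rational and span $L\otimes\QQ$, and whose support is nodal.
\item[Step 2:] We put the possibly non-reduced curves $C$ into families over open subsets of affine spaces.
\item[Step 3:] We recover the K3 surfaces from the curves in these families.
\end{itemize}
Steps 1 and 3 both depend on the result of the next subsection.

\subsection{The Mukai map}

Let $\cP$ be the stack of pairs $(X,C)$, where $X$ is a smooth K3 surface and $C\subset X$ is any ample effective divisor with $C^2=20$. It is a smooth, irreducible, separated Deligne--Mumford stack of dimension $30$. Let $\fC$ be the stack of all proper curves, reduced or not. It is algebraic, with separated diagonal \cite[Moduli of Curves]{Stacks}. The \emph{Mukai map} is
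$$c\colon\cP\longrightarrow\fC,\qquad (X,C)\longmapsto C .$$
By \cite{Muk96}, it is birational onto the component containing the smooth curves of genus $11$. We call a polarized K3 surface $(X,H)$ of degree $20$ non-special if $H$ is non-special in $\NS(X)$.

\begin{theorem}\label{thm:mukai}
A polarized K3 surface $(X,H)$ of degree $20$ is non-special if and only if $H^i(X,T_X(-H))=0$ for all $i$. On the open substack $\cP^\circ\subset\cP$ where this holds, $c$ is an open immersion.
\end{theorem}

The first lemma is standard; for smooth curves see \cite[Section 5]{Bea}.

\begin{lemma}\label{lem:def}
Let $D$ be an effective divisor on a K3 surface $X$. If $H^2(T_X(-D))=0$, then $\Def(X,D)\to\Def(D)$ is smooth. If also $H^1(T_X(-D))=0$, then every infinitesimal deformation of $D$ extends to one of $(X,D)$, uniquely up to a unique isomorphism.
\end{lemma}

\begin{proof}
Let $A'\to A$ be a small extension of Artin rings with kernel $I$. Suppose we are given a deformation $D_A\subset X_A$ and a lift $D_{A'}$ of $D_A$. Since $X$ is smooth, we can locally lift $X_A$ to some $X_{A'}$, and then lift the embedding to $D_{A'}\hookrightarrow X_{A'}$. Two such lifts are locally isomorphic, because $T_X\to T_X|_D$ is surjective. The automorphisms of a lift which induce the identity on $X_A$ and on $D_{A'}$ are the sections of $T_X(-D)\otimes I$. Hence the obstruction to a global lift lies in $H^2$ of this sheaf, and if it vanishes the lifts form a torsor under $H^1$. Their automorphisms are given by $H^0$, which is zero.
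\end{proof}

Let $\cF_{11,9}$ be the stack of smooth polarized K3 surfaces of degree $20$ with nine distinct marked points. It is smooth of dimension $37$.

\begin{lemma}\label{lem:form}
There is a holomorphic $37$-form on a smooth projective model of $\cF_{11,9}$ whose pullback $\omega$ to the stack is non-zero at every point $(X,H,p_1,\dots,p_9)$ with $(X,H)$ non-special.
\end{lemma}

\begin{proof}
Root lattices are taken negative definite. Put $\Lambda=H^\perp_{\Lambda_{K3}}=U^2\oplus E_8^2\oplus\langle-20\rangle$. By \cite[Theorem 1.1]{Ma19}, a cusp form $F$ of weight $19+9$ and character $\det$ for $\widetilde{\mathrm O}^+(\Lambda)$ defines a canonical form on a smooth projective model of $\cF_{11,9}$. Locally on the stack, this form is the product of $F$, a volume form on the period domain, and the $2$-form of the surface at each of the nine points. So it vanishes exactly where $F$ does.

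We take for $F$ a quasi-pullback of Borcherds' form $\Phi_{12}$ \cite{Bor}, whose properties are as follows \cite[Section 8]{GHS}. Let $\Lambda\subset U^2\oplus E_8^3$ be a primitive embedding whose orthogonal complement $R$ has $2N>0$ roots. Then the quasi-pullback is a non-zero cusp form of weight $12+N$ and character $\det$. It vanishes only on the divisors $v^\perp$, where $v\in\Lambda^\vee$ has negative square and is the projection of a root $v+v'$ of $U^2\oplus E_8^3$, with $v'\in R^\vee$.

Embed $\langle-20\rangle$ in $E_8$ by the fundamental weight with orthogonal complement $R=A_4\oplus A_3$. Then $N=16$, so $F$ has weight $28$. Suppose that the period of $(X,H)$ lies on one of the divisors $v^\perp$. If $v'=0$, then $v$ is an algebraic $(-2)$-class orthogonal to the ample class $H$, which is impossible. Every non-zero vector of $A_4^\vee\oplus A_3^\vee$ has square at most $-3/4$, so $0<-v^2\le 5/4$. Since $\Lambda_{K3}$ is unimodular, $v$ is the projection of a class $x\in\Lambda_{K3}$. This class is algebraic, and $0<\Delta(x)=-20v^2\le25$. Hence $(X,H)$ is special.
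\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mukai}]
\emph{The vanishing.} Let $\cP_9$ be the stack of pairs $(X,C)\in\cP$ with $C$ smooth, together with nine distinct points of $C$. Let $\cM_{11,9}$ be the stack of smooth $9$-pointed curves of genus $11$. We have morphisms
$$\cF_{11,9}\xleftarrow{\ \pi\ }\cP_9\xrightarrow{\ c_9\ }\cM_{11,9},$$
where $\pi$ is dominant and $c_9$ is birational. A holomorphic form on a smooth projective variety pulls back to a regular form under any rational map from a smooth variety. Applying this to \'etale charts of $\cM_{11,9}$, we find a regular $37$-form $\eta$ on this stack with
\begin{equation}\label{eq:descent}
\pi^*\omega=c_9^*\eta .
\end{equation}
The identity holds on a dense open set, hence on all of $\cP_9$.

Let $(X,H)$ be non-special. Then $H$ is very ample by \cite{SD}, and we choose a smooth curve $C\in|H|$. A class $\xi\in H^1(T_X(-C))$ defines a first order deformation of $(X,C)$ together with a trivialization of the deformation of $C$. Let $Z$ consist of nine general points of $C$. Keeping them constant, we obtain a tangent vector $w$ to $\cP_9$ with $dc_9(w)=0$. By \eqref{eq:descent}, the contraction of $\pi^*\omega$ with $w$ is zero.

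The points of $Z$ impose independent conditions on $|H|$, so $\pi$ is smooth at $(X,C,Z)$. At the image point, $\omega$ is a non-zero form of top degree by Lemma \ref{lem:form}. It follows that $d\pi(w)=0$. In other words, $\xi$ maps to zero in $H^1(T_X\otimes\mathcal I_Z)$.

In particular $\xi$ maps to zero in $H^1(T_X)$. Since $H^0(T_X)=0$, it is the coboundary of a unique section $s\in H^0(T_X|_C)$. The image of $\xi$ in $H^1(T_X\otimes\mathcal I_Z)$ is the coboundary of $s|_Z$, and this second coboundary map is also injective. So $s|_Z=0$. As $Z$ is general, $s=0$ and $\xi=0$. This proves $H^1(T_X(-H))=0$. Since $H^0(T_X(-H))=0$ and $\chi(T_X(-H))=H^2-20=0$, we get $H^2(T_X(-H))=0$ too.

\emph{The converse.} Suppose that the cohomology vanishes, so that $c$ is \'etale at every $(X,C)$ with $C\in|H|$ by Lemma \ref{lem:def}. If $|H|$ has base points, then $H=11E+\Gamma$ for an elliptic pencil $|E|$ and a section $\Gamma$ \cite{SD}. The divisor of $\cP$ on which $E$ stays algebraic is then mapped generically to curves with eleven nodes, contradicting \'etaleness. So $|H|$ has a smooth member.

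Let $x\in\NS(X)$ have $0<\Delta(x)\le25$. Replacing $x$ by $\pm x+nH$, we may assume that $e=x\cdot H$ lies between $0$ and $10$. Then either $x^2=0$ and $1\le e\le5$, or $x^2=2$ and $e\in\{7,8\}$, or $x^2=4$ and $e\in\{9,10\}$. In each case $x$ cuts out a linear series of degree $e$ and dimension at least $1+x^2/2$ on the smooth curves in $|H|$. Its Brill--Noether number is at most $-3$, so these curves lie in a locus of codimension at least $2$ in $M_{11}$ by \cite[Theorem 1.1]{EH}. But $x$ stays algebraic on a divisor of $\cP$, which is again a contradiction.

\emph{The open immersion.} By Lemma \ref{lem:def}, $c$ is \'etale on $\cP^\circ$. Its image $\fC^\circ$ is an open substack of $\fC$, which is smooth, irreducible and Deligne--Mumford. Let $W\to\fC^\circ$ be a connected affine \'etale chart, and put $W'=\cP^\circ\times_{\fC}W$. Then $W'\to W$ is \'etale, and it is separated because $\cP$ and the diagonal of $\fC$ are. By Mukai's theorem it is an isomorphism over a dense open set. The inertia of $W'$ is finite \'etale over $W'$ and generically trivial, hence trivial. Therefore $W'\to W$ is a separated, \'etale, birational morphism of algebraic spaces, and so an open immersion.
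\end{proof}

\subsection{Unirationality}

Let $L$ and $H$ be as in Theorem \ref{thm:main}.

\subsection*{Step 1}

\begin{lemma}\label{lem:nodal}
Let $(X,C)\in\cP^\circ$, and write $C=\sum m_jD_j$ with distinct integral curves $D_j$. Then there are arbitrarily small deformations $(X_t,\sum m_jD_{j,t})$ such that $D_{j,t}$ is integral, with the same class and geometric genus as $D_j$, and $\sum D_{j,t}$ is nodal.
\end{lemma}

\begin{proof}
Put $D=\sum D_j$. The cokernel of $T_X(-C)\to T_X(-D)$ is supported on a curve, so $H^2(T_X(-D))$ is a quotient of $H^2(T_X(-C))=0$. Consider the maps
$$\Def(X,D)\longrightarrow\Def(D)\longrightarrow\prod_{p\in\mathrm{Sing}(D)}\Def(D,p).$$
The first is smooth by Lemma \ref{lem:def}, and the second because $D$ is a reduced curve. Every plane curve singularity has a $\delta$-constant deformation over a disc whose general fibre is nodal. We lift these local deformations to a deformation of $(X,D)$. The resulting family of curves has a simultaneous normalization \cite{Tei}, whose connected components give the curves $D_{j,t}$.
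\end{proof}

\begin{lemma}\label{lem:open}
There is a non-empty Euclidean open set $V\subset\cM_L$ with the following property. Every $v\in V$ is represented by a surface $X_v$ carrying a divisor $C_v=\sum m_jD_{j,v}\in|H|$ such that $(X_v,C_v)\in\cP^\circ$, the support of $C_v$ is nodal, and the $D_{j,v}$ are rational curves spanning $L\otimes\QQ$. The multiplicities, the classes of the components and the dual graph do not depend on $v$.
\end{lemma}

\begin{proof}
Take $X$ with $\NS(X)=L$ and $H$ ample. By the theorem of Bogomolov and Mumford, every non-zero effective divisor on $X$ is linearly equivalent to a sum of rational curves (\cite[Appendix]{MM}, see also \cite{LL}). We apply this to the classes $\Gamma_i$ of \eqref{eq:split}, and then apply Lemma \ref{lem:nodal} to the sum. The components span $L\otimes\QQ$, so the deformation stays in $\cM_L$. This gives one pair with the required properties.

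The normalization of a nodal rational curve is an immersion with normal bundle $\cO_{\PP^1}(-2)$. It is therefore rigid in the surface, while its deformations in the total space of the Kuranishi family have dimension at least $19$. So it deforms over the whole hypersurface on which its class stays algebraic. Hence all components deform over a neighbourhood in $\Omega_T$, and the other conditions are open.
\end{proof}

\subsection*{Step 2}

\begin{lemma}\label{lem:families}
There are open subsets $B_N$ of affine spaces, for $N\ge1$, and flat proper families of curves $\mathcal C_N\to B_N$, with the following properties.
\begin{enumerate}[\rm(i)]
\item For each $j$, a $B_N$-morphism $\PP^1\times B_N\to\mathcal C_N$ normalizes the $j$-th reduced component of every fibre.
\item Every curve $C_v$ is isomorphic to a fibre of some $\mathcal C_N$, respecting the numbering of the components.
\end{enumerate}
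\end{lemma}

\begin{proof}
Let $C=\sum m_jD_j$ be one of the curves $C_v$. Consider a node of its support whose branches lie on $D_j$ and $D_k$, where $j=k$ is allowed. The completed local ring of $C$ at this node is
\begin{equation}\label{eq:pinch}
\CC[[s,t]]/(s^{m_k}t^{m_j})=\CC[[s,t]]/(t^{m_j})\times_{\cO_Z}\CC[[s,t]]/(s^{m_k}),
\end{equation}
where $Z=\Spec\CC[s,t]/(s^{m_k},t^{m_j})$. Separating the two branches at every node gives a finite morphism $\coprod_jC_j\to C$, where $C_j$ is the thickening of multiplicity $m_j$ of the normalization $\PP^1$ of $D_j$. By \eqref{eq:pinch}, we recover $C$ by gluing $\coprod_j C_j$ along two embeddings of $Z$ for each node. We now write down all these data.

The nilradical $\mathcal I$ of $C_j$ satisfies $\mathcal I^{m_j}=0$. For $0<a<m_j$, the sheaf $\mathcal I^a/\mathcal I^{a+1}$ is the $a$-th power of the conormal bundle $\cO_{\PP^1}(2)$. So over the two standard affine charts of $\PP^1$, the scheme $C_j$ is isomorphic to $\Spec\CC[u,y]/(y^{m_j})$ and $\Spec\CC[u',y']/(y'^{m_j})$. After rescaling $y'$, these are glued by
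\begin{equation}\label{eq:glue}
u'=u^{-1}+\sum_{1\le a<m_j}f_a(u)y^a,\qquad y'=u^2y+\sum_{2\le a<m_j}g_a(u)y^a
\end{equation}
with Laurent polynomials $f_a,g_a$. Conversely, any choice of the $f_a$ and $g_a$ defines an isomorphism on the overlap.

We may assume that all preimages of nodes lie in the first chart. The embedding of $Z$ in the branch $t^{m_j}=0$ then has the form
\begin{equation}\label{eq:jet}
u\longmapsto \alpha(s,t),\qquad y\longmapsto t\,\beta(s,t),
\end{equation}
where $\alpha,\beta$ are polynomials with $\partial_s\alpha(0,0)\ne0$ and $\beta(0,0)\ne0$. On the other branch the roles of $s$ and $t$ are exchanged. Conversely, any such $\alpha,\beta$ define a closed embedding. The only further condition is that the points $\alpha(0,0)$ belonging to different branches on the same $C_j$ are distinct.

Let $B_N$ parametrize the data \eqref{eq:glue} and \eqref{eq:jet}, for all components and all branches, in which every exponent is at most $N$ in absolute value. This is an open subset of an affine space. Over $B_N$ we glue the resulting families $\mathcal C_{N,j}$ along the subschemes $Z\times B_N$, which lie in an affine open set. By \cite{Fer} this gives a proper scheme $\mathcal C_N$ over $B_N$. Its structure sheaf is the kernel of the surjection $\bigoplus_j\cO_{\mathcal C_{N,j}}\to\bigoplus_Z\cO_{Z\times B_N}$ of $B_N$-flat sheaves. Hence $\mathcal C_N$ is flat and its formation commutes with base change. Properties (i) and (ii) hold by construction.
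\end{proof}

\subsection*{Step 3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep only those $N$ for which some $C_v$ occurs as a fibre of $\mathcal C_N$. Let $B_N^\circ\subset B_N$ be the preimage of $\fC^\circ=c(\cP^\circ)$. It is a non-empty Zariski open set, hence a smooth rational variety. By Theorem \ref{thm:mukai}, over $B_N^\circ$ the family $\mathcal C_N$ is a relative ample divisor in a family of K3 surfaces. Lemma \ref{lem:families}(i) provides families of curves whose classes span $L\otimes\QQ$. So we obtain a period morphism
$$\varphi_N\colon B_N^\circ\longrightarrow\cM_L .$$

Suppose that the fibre of $\mathcal C_N$ over $b$ is isomorphic to $C_v$, respecting the numbering. Then $b\in B_N^\circ$, and by Theorem \ref{thm:mukai} the isomorphism extends to the K3 surfaces. It respects the classes of the components, and therefore the $L$-polarizations. Thus $\varphi_N(b)=v$. By Lemma \ref{lem:families}(ii), the images of the countably many maps $\varphi_N$ cover the Euclidean open set $V$. So one of them is dominant.
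\end{proof}

\begin{remark}
The open immersion $\cP^\circ\to\fC$ and the families $\mathcal C_N\to B_N$ are defined over $\QQ$. Taking rational points of $B_N^\circ$, we see that the K3 surfaces over $\QQ$ with trivial Galois action on $L$ are Zariski dense in $\cM_L$.
\end{remark}

\subsection{Reduced curves}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
A smooth curve of genus $g_i$ on a K3 surface moves in a linear system of dimension $g_i$, and it deforms together with its class. Hence $\cP_L$ is irreducible of dimension $20-\rk L+\gamma$, where $\gamma=\sum g_i$. By Lemma \ref{lem:nodal}, on a dense open subset of $\cP_L$ the union $C$ of the $r$ curves is nodal and $(X,C)\in\cP^\circ$. The curve $C$ is stable, because $\omega_C=\cO_C(H)$ is ample.

The variety \eqref{eq:stratum} is the moduli space of the stable curves with this dual graph and numbered components. So $C$ defines a map from our open set to \eqref{eq:stratum}, and this map is injective by Theorem \ref{thm:mukai}. By the same theorem, all curves in a Zariski neighbourhood of $C$ lie on K3 surfaces, and their components make these surfaces $L$-polarized. So the map is dominant, hence birational.

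Since $C$ has genus $11$, it has $10+r-\gamma$ nodes. Thus \eqref{eq:stratum} has dimension $20-r+\gamma$, which gives $r=\rk L$. If all $g_i=0$, the curves are unique in their classes and $\cP_L$ is birational to $\cM_L$. The last assertion follows from the rationality of $M_{0,n}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Checking the hypotheses}\label{sub:check}

In all our examples $\Gamma_1,\dots,\Gamma_r$ is a basis of $L$ and $r\le10$. Then $L$ embeds primitively in $\Lambda_{K3}$ by \cite{Nik}. The hypotheses of Theorem \ref{thm:strata} follow from two conditions.
\begin{enumerate}[(a)]
\item The non-zero values of $\Delta$ are larger than $25$ and different from $40$.
\item Every $x\in L$ with $x^2\ge-2$ and $0<x\cdot H<\max_i\Gamma_i\cdot H$ is a non-negative combination of the $\Gamma_i$.
\end{enumerate}
Indeed, by (b) no $\Gamma_i$ is a sum of two non-zero effective classes, so the general member of $|\Gamma_i|$ is a smooth irreducible curve. Both conditions concern only short vectors of $\Delta$, because $x^2\ge-2$ implies $\Delta(x)\le(x\cdot H)^2+40$.

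\subsection{Elliptic K3 surfaces of Picard rank 3}

Table \ref{table:elliptic} lists four lattices with $H^2=20$. Each has determinant $2k$ and contains the isotropic vector of divisibility one shown in the last column. So it is isomorphic to $U\oplus\langle-2k\rangle$. The form $\Delta$ is written in the basis of $L/\ZZ H$ given by the two $\Gamma_i$ of smallest degree, in increasing order of degree.

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $(g_1,g_2,g_3)$ & $(m_{12},m_{13},m_{23})$ & $(\Gamma_i\cdot H)$ & $\Delta$ & isotropic vector\\ \hline\hline
$85$ & $(0,0,0)$ & $(8,0,5)$ & $(6,11,3)$ & $49u^2+36uv+76v^2$ & $\Gamma_1+\Gamma_2-\Gamma_3$\\ \hline
$97$ & $(1,0,0)$ & $(3,8,1)$ & $(11,2,7)$ & $44u^2-12uv+89v^2$ & $\Gamma_1$\\ \hline
$109$ & $(0,0,0)$ & $(4,8,1)$ & $(10,3,7)$ & $49u^2+2uv+89v^2$ & $\Gamma_1-\Gamma_2+\Gamma_3$\\ \hline
$121$ & $(0,0,0)$ & $(4,2,7)$ & $(4,9,7)$ & $56u^2-24uv+89v^2$ & $\Gamma_2+2\Gamma_3-\Gamma_1$\\ \hline
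\end{tabular}
\caption{Lattices isomorphic to $U\oplus\langle-2k\rangle$}
\label{table:elliptic}
\end{table}

The four forms are reduced and have minimum at least $44$, which gives (a). For (b) it suffices to consider $\Delta\le140$, and this forces $|u|,|v|\le1$. The corresponding classes with $0<x\cdot H\le10$ are basis vectors, sums of two basis vectors, or differences of square at most $-4$. So (b) holds as well.

\begin{example}
The value $k=97$ is the largest one treated in \cite{FHM}. Theorem \ref{thm:strata} shows that the moduli space of elliptic K3 surfaces in $\cM_{194}$ with a chosen fibre is birational to
$$(M_{1,11}\times M_{0,4}\times M_{0,9})/(\fS_3\times\fS_8).$$
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
Write $(a,b,c)=(m_{12},m_{13},m_{23})$ and $G=\fS_a\times\fS_b\times\fS_c$. In the three cases $a$ and $b$ are even, $c$ is odd and $a\ge4$. By Theorem \ref{thm:strata}, $\cM_{2k}$ is birational to the first space in the sequence of projections
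$$\frac{M_{0,a+b}\times M_{0,a+c}\times M_{0,b+c}}{G}\longrightarrow\frac{M_{0,a+b}\times M_{0,a+c}}{G}\longrightarrow\frac{M_{0,a+b}}{\fS_a\times\fS_b}.$$
The groups act generically freely, since $a+b$ and $a+c$ are at least $5$. We use the theorem of Florence and Reichstein \cite[Theorem 1.2]{FR}: for odd $n\ge5$, every form of $\overline M_{0,n}$ over an infinite field is rational.

The generic fibre of the first projection is a form of $M_{0,b+c}$, hence rational. The generic fibre of the second maps to a form of $M_{0,a}$, with generic fibre birational to $\Sym^cQ$, where $Q$ is the universal conic. As $c$ is odd, $\Sym^cQ$ is a Severi--Brauer variety with the same Brauer class as $Q$, so it is birational to $Q\times\PP^{c-1}$. The total space of $Q$ is birational to a form of $M_{0,a+1}$, which is rational. So the second projection also has rational generic fibre.

It remains to treat $M_{0,a+b}/(\fS_a\times\fS_b)$. For $k=85$ this is $M_{0,8}/\fS_8$, which is rational by \cite{Kat}. For $k=109$ it maps to $M_{0,8}/\fS_8$, and the generic fibre is birational to the fourth symmetric power of a conic, that is, to $\PP^4$. For $k=121$, place the unordered pair at $\{0,\infty\}$ and write the other four points as the zeros of $x_{-2}u^{-2}+x_{-1}u^{-1}+1+x_1u+x_2u^2$. The field of invariants under rescaling of $u$ is generated by $x_1x_{-1}$, $x_2x_{-1}^2$ and $x_{-2}x_1^2$. The involution $u\mapsto u^{-1}$ fixes the first generator and exchanges the other two, so the quotient is rational.
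\end{proof}

\subsection{Higher Picard rank}\label{sub:graphs}

A graph with adjacency matrix $A$ defines a lattice with Gram matrix $A-2I$, and we let $H$ be the sum of the vertices. Let $|\cdot|$ be the Euclidean norm in the basis of vertices. Suppose that $\mu>0$ satisfies $-y^2\ge\mu|y|^2$ for all real vectors $y$ with coordinate sum zero. If $\bar x$ denotes the mean of the coordinates of $x$, then
\begin{equation}\label{eq:spectral}
\frac{(x\cdot H)^2}{H^2}-x^2=\max_{t\in\mathbb R}\big(-(x-tH)^2\big)\ge\mu\,|x-\bar xH|^2 .
\end{equation}
For $r\ge4$ vertices and $x\in L\setminus\ZZ H$, we have $|x-\bar xH|^2\ge 2-4/r$ unless $x\equiv\pm\Gamma_i$ modulo $H$.

\begin{example}
The complete multipartite graph $K_{1,1,2,3}$ gives a lattice of rank $7$ and discriminant $1104$, with $H^2=20$ and degrees $4,4,3,3,2,2,2$. For any complete multipartite graph we can take $\mu=2$. By \eqref{eq:spectral}, $\Delta(x)>57$ unless $x\equiv0$ or $x\equiv\pm\Gamma_i$ modulo $H$, and $\Delta(\Gamma_i)\ge44$. This gives (a) and (b). Hence $\cM_L$ is birational to $M_{0,6}^2\times M_{0,5}^2\times M_{0,4}^3$, and it is rational.
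\end{example}

\begin{example}
Remove a perfect matching from $K_{5,5}$. The resulting graph is $4$-regular, with simple eigenvalues $\pm4$ and eigenvalues $\pm1$ of multiplicity four. It gives a lattice of rank $10$ and discriminant $972$, with $H^2=20$ and $\mu=1$. We have $|x-\bar xH|^2>2$ unless $x$ is congruent modulo $H$ to $0$, $\pm\Gamma_i$ or $\pm\Gamma_i\pm\Gamma_j$ with $i\neq j$. On these classes the non-zero values of $\Delta$ are $44$, $56$, $80$, $96$ and $120$. So (a) holds, and (b) is empty because all $\Gamma_i$ have degree $2$. Hence $\cM_L$ is birational to $(\PP^1)^{10}$. The coordinates are the cross-ratios of the four nodes on each of the ten conics.

Now partition the vertices into connected subgraphs. The sums over the parts generate a primitive sublattice containing $H$, and Theorem \ref{thm:main} applies to it. This single graph thus gives unirational moduli spaces in every Picard rank up to $10$.
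\end{example}

\section{Polarizations of other degrees}\label{sec:other}

In genus $g\le10$ and $g=12$ a curve does not determine the K3 surface containing it. We use this to produce rational curves in $\cM_L$. The general polarized K3 surface of such a genus $g\geq3$ is a hyperplane section of a smooth anticanonically embedded Fano threefold \cite{Muk88,Bea}. We first specialize this fact to arbitrary surfaces.

\begin{lemma}\label{lem:extension}
Let $X\subset\PP^g$ be a smooth K3 surface embedded by a primitive class of square $2g-2$, with $3\le g\le10$ or $g=12$. Then $X$ is a hyperplane section of a rationally connected threefold $Y\subset\PP^{g+1}$.
\end{lemma}

\begin{proof}
Choose a discrete valuation ring $A$ with fraction field $K$ and residue field $\CC$, and a family $\mathcal X\subset\PP^g_A$ with special fibre $X$, whose generic fibre is the section $t=0$ of a smooth Fano threefold $Y_K\subset\PP^{g+1}_K$. Both fibres are projectively normal \cite{SD}. So the ideal $(f_i)$ of $\mathcal X$ has a graded $A$-module complement $N$ in $A[x_0,\dots,x_g]$. Then $N_K[t]$ maps isomorphically onto the homogeneous coordinate ring of $Y_K$, and the ideal of $Y_K$ has uniquely determined generators
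$$F_i=f_i+\sum_{j\ge1}t^jf_{ij},\qquad f_{ij}\in N_K .$$

A substitution $x\mapsto x+ta$ adds to $(f_{i1})_i$ the class of $(\partial_af_i)_i$ modulo the ideal of $\mathcal X$. The $A$-linear map $a\mapsto(\partial_af_i)_i$ is injective on the special fibre, because $X$ is not a cone. So its image has a complement, and we may assume that $(f_{i1})_i$ lies in the $K$-span of this complement. Since $Y_K$ is not a cone, the $f_{ij}$ are not all zero. After a finite extension of $A$ and a rescaling of $t$, they are all integral and do not all vanish on the special fibre.

The ring $A[x,t]/(F_i)$ is spanned by $N[t]$, which injects into its generic fibre. So it is isomorphic to $N[t]$ as an $A[t]$-module. Its special fibre therefore defines an arithmetically Gorenstein threefold $Y$ with $\omega_Y=\cO_Y(-1)$ and $Y\cap\{t=0\}=X$. It is smooth along $X$, so it has isolated singularities and is normal. If $Y$ were a cone with vertex $(a:1)$, our normalization would force $a=0$, and then all $f_{ij}$ would vanish on the special fibre. So $Y$ is not a cone.

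A normal threefold with a smooth K3 surface as an ample Cartier divisor is either a cone over that surface or has canonical singularities \cite{Ish,Che}. Hence $Y$ is a Fano threefold with canonical singularities, and it is rationally connected by \cite{Zha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniruled}]
Let $X$ be very general in $\cM_L$. Then $\NS(X)=L$, and since $\rk T\ge3$, the only Hodge isometries of $T$ are $\pm1$. An isometry of $\Lambda_{K3}$ which is $1$ on $L$ and $-1$ on $T$ exists only if $L^\vee/L$ is killed by $2$. So no non-trivial automorphism of $X$ acts trivially on $L$.

By \cite{SD} and our assumptions, $H$ embeds $X$ in $\PP^g$. Let $C=X\cap\{s=0\}$ be a hyperplane section whose components span $L\otimes\QQ$, and let $Y$ be as in Lemma \ref{lem:extension}. The surfaces
$$X_\lambda=Y\cap\{t=\lambda s\}$$
are smooth K3 surfaces for $\lambda$ in a Zariski open set $B\subset\mathbb A^1$ containing $0$. All of them contain $C$, so they define a period morphism $B\to\cM_L$.

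Suppose that this morphism is constant. By the Torelli theorem the family is then \'etale locally trivial, and its monodromy consists of automorphisms of $X$ acting trivially on $L$. So the family is trivial, and $Y$ is birational to $X\times\PP^1$. This contradicts rational connectedness. Hence a rational curve passes through the very general point of $\cM_L$.

For the last assertion, take three $(-2)$-classes with $(m_{12},m_{13},m_{23})=(3,4,8)$. Their sum $H$ has square $24$, and their degrees are $5,9,10$. On $x=u\Gamma_1+v\Gamma_2$ we have
$$(x\cdot H)^2-24x^2=73u^2-54uv+129v^2 .$$
This form has minimum $73$, so it does not take the values $48$, $1$ and $4$ which correspond to the excluded classes. The lattice has squarefree determinant $362$ and contains the isotropic vector $-\Gamma_1+2\Gamma_2+\Gamma_3$. It is therefore $U\oplus\langle-2k\rangle$ with $k=181$, and $\cM_{362}$ has non-negative Kodaira dimension by \cite{FM}.
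\end{proof}

\begin{example}
The graph $K_{3,7}$ gives a lattice of rank $10$ and discriminant $4352=2^8\cdot17$, with $H^2=22$. By \eqref{eq:spectral} with $\mu=2$, and a direct check on the vertices, we have $(x\cdot H)^2-22x^2\ge45$ for all $x\notin\ZZ H$. So Theorem \ref{thm:uniruled} applies, and $\cM_L$ is uniruled.
\end{example}

\end{document}
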